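# The homotopy sequence of a Morita map is detected on dendrites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelenc proved that a Serre fibration in the Morita category of topological groupoids has a long exact homotopy sequence, and Noohi proved this for weak Serre fibrations. We replace these hypotheses by one-dimensional ones. A Morita map is a quasifibration after every base change if and only if it is one over every dendrite. For spaces and for Lie, étale and Serre groupoids, the sequence already holds if the map is a Serre fibration over each individual path. For arbitrary groupoids, paths do not suffice. The main tool is a face-preserving self-map of the $n$-cube that factors through a dendrite on each of $2^{n-1}$ boxes.

## 1. Introduction

Let $P$ be a Morita map from a topological groupoid $\mathcal H$ to a topological groupoid $\mathcal G$. Thus $P$ is a principal $\mathcal G$-bundle over $\mathcal H$, with anchor $\epsilon:P\to G_0$. Its base change along a map $u:Z\to G_0$ is
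$$\mathcal F_u=\mathcal H\ltimes(P\times_{G_0}Z)\longrightarrow Z.$$
For a point $a\in G_0$ this is the fibre $\mathcal F_a=\mathcal H\ltimes\epsilon^{-1}(a)$. The homotopy groups of a groupoid are those of its classifying space. We ask when there is an exact sequence
$$\cdots\to\pi_n(\mathcal F_a)\to\pi_n(\mathcal H)\to\pi_n(\mathcal G)\to\pi_{n-1}(\mathcal F_a)\to\cdots\tag{1}$$

Spaces are arbitrary, and $I=[0,1]$. For $0\le k\le\infty$, a map is *$k$-connected* if, at all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. It is a *$k$-quasifibration* if each map from a fibre to the corresponding homotopy fibre is $k$-connected. We omit $k$ when $k=\infty$. These notions pass to Morita maps through classifying spaces (§5). A quasifibration has the natural exact sequence (1) at every base point. A $k$-quasifibration has the part of it that starts at $\pi_k(\mathcal F_a)$.

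### Previous results

Jelenc [5, Theorem 3.7] proved (1) for Serre fibrations. Noohi [11] proved it for *weak* Serre fibrations of topological stacks, in which the initial lift may be changed by a fibrewise homotopy.

Quasifibrations of spaces are due to Dold and Thom [4]. Being a quasifibration after every base change can be tested over discs of all dimensions. This observation is attributed to Goodwillie, and Rezk [14] gives a simplicial version. Meigniez [8], Weiss [15] and Raptis [13] give criteria for maps already assumed to lift all homotopies of cubes for a short time. All these hypotheses involve maps of cubes of every dimension into the base.

A *dendrite* is a Peano continuum containing no simple closed curve; we allow a point. Dendrites are contractible and at most one-dimensional. Brazas, Conner, Fabel and Kent [1, 2] proved that homotopy of paths is generated by homotopies that factor through dendrites. This is a statement about $\pi_1$, which they used to solve Dydak's unique lifting problem.

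### New results

**Theorem A.** *Let $P$ be a Morita map between arbitrary topological groupoids, and let $0\le k\le\infty$. The following are equivalent.*

*(a) For every dendrite $D$, map $u:D\to G_0$ and point $d\in D$, the inclusion $\mathcal F_{u(d)}\to\mathcal F_u$ is $k$-connected.*

*(b) $P$ and all its base changes along Morita maps $\mathcal G'\to\mathcal G$ are $k$-quasifibrations.*

*In particular, (a) with $k=\infty$ implies (1).*

Thus (a) is the weakest hypothesis that is stable under base change and makes $P$ a $k$-quasifibration. Serre fibrations and weak Serre fibrations satisfy it (Remark 5.1).

A *Serre microfibration* is a map for which every homotopy lifting problem for a cube can be solved on some initial time interval. Call $\mathcal H$ *microfibrant* if $H_1$ is covered by open sets on which the source map is a Serre microfibration. Spaces, étale groupoids, Lie groupoids (Hausdorff or not) and the Serre groupoids of [5] are all microfibrant.

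**Theorem B.** *Let $\mathcal H$ be microfibrant and $\mathcal G$ arbitrary. Suppose that $\mathcal F_\gamma\to I$ is a Serre fibration for every path $\gamma:I\to G_0$. Then $P$ and all its base changes are quasifibrations, so (1) is exact.*

No compatibility between the liftings over different paths is assumed. To my knowledge, both theorems are new even for spaces. There Theorem B says:

> *A continuous map whose pullback along every path is a Serre fibration is a quasifibration.*

Applied to $G_0\to\mathcal G$, Theorem B also extends Jelenc's sequence for Serre groupoids [5, Theorem 4.8] to every groupoid whose source map is a Serre fibration over each path.

Section 6 gives two examples. The first shows that the hypothesis of Theorem B does not imply that $P$ is a weak Serre fibration, even for spaces. The second shows that dendrites cannot be replaced by arcs in Theorem A, and that microfibrancy cannot be dropped from Theorem B.

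Both theorems rest on the following result. A self-map of a cube is *face-preserving* if it sends every face into itself. Such a map has degree one.

**Theorem C.** *For every $n\ge1$ there is a face-preserving map $c:I^n\to I^n$ that factors through a dendrite on each of the $2^{n-1}$ boxes obtained by bisecting the last $n-1$ coordinates.*

The case $n=2$ is essentially the theorem of [1]. The interlocking teeth used there inspired the shear in §2.

### Standard facts

We use the following facts from continuum theory; see [6, 9].

* **(F1)** A map of compact metric spaces factors as $g\circ q$, where $q$ collapses each component of each fibre to a point. The middle space, the *monotone quotient*, is compact metric, and it is a Peano continuum if the domain is. Preimages of continua under $q$ are continua. The fibres of $g$ are totally disconnected, so continua with small $g$-image are uniformly small.
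* **(F2)** If a closed subset of a ball separates two points, then one of its components does (the Phragmén–Brouwer property).
* **(F3)** A dendrite has a metric making it a compact $\mathbb R$-tree [7]. Each subcontinuum contains the arc $[x,y]$ between any two of its points.
* **(F4)** An inverse limit of a sequence of Peano continua under surjections with connected fibres is a Peano continuum. If the terms are arcs, so is the limit [3].
* **(F5)** A Peano continuum is the image of a path, and it is uniformly locally path connected.

## 2. A self-map of the cube

Use coordinates $(h,y_1,\dots,y_m)$ on $C=I^{1+m}$. For $\nu\in\{0,1\}^m$, let $K_\nu$ be the box where $|y_i-\nu_i|\le\frac12$ for all $i$. Let $[x]$ denote the smallest closed face of $C$ containing $x$; it may be $C$ itself. We prove Theorem C in the following form.

**Theorem 2.1.** *There is a face-preserving map $c:C\to C$ such that, for every nonempty compact convex subset $\sigma$ of a box $K_\nu$, the monotone quotient of $c|_\sigma$ is a dendrite.*

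*Proof.* For $m=0$ take the identity. Assume $m\ge1$.

**Step 1: systems.** A *system* is a finite family of pairs $(\psi_j,w_j)$ of continuous self-maps of $C$ with the following properties.

* **(S1)** The sets $\psi_j(C)$ cover $C$, and each $\psi_j$ preserves the sign ($-$, $0$ or $+$) of each $y_i-\frac12$.
* **(S2)** If $\psi_j(x)=\psi_l(x')$, then $x=x'$, and on $[x]$ we have $\psi_j=\psi_l$ and $w_j=w_l$.
* **(S3)** Both $\psi_j$ and $w_j$ map $[x]$ into $[\psi_j(x)]$.

The composite $(\psi_j\psi'_a,\,w_jw'_a)$ of two systems is a system. Conditions (S1) and (S3) are immediate. For (S2), suppose $\psi_j\psi'_a(x)=\psi_l\psi'_b(x')$. Then $\psi'_a(x)=\psi'_b(x')=:z$, so $x=x'$. On $[x]$ we have $\psi'_a=\psi'_b$ and $w'_a=w'_b$, with values in $[z]$. On $[z]$ we have $\psi_j=\psi_l$ and $w_j=w_l$. This gives (S2).

**Step 2: two systems on the square.** Use coordinates $(h,y)$. The *strip system* has $\psi_j=w_j$ equal to the four maps
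$$(h,y)\mapsto\left(\tfrac h4,y\right),\quad\left(\tfrac{2-h}4,y\right),\quad\left(\tfrac{2+h}4,y\right),\quad\left(\tfrac{4-h}4,y\right).$$
Conditions (S1)–(S3) are clear.

For the *shear system*, put
$$a_0=(0,0),\quad a_1=(1,0),\quad a_2=(1,\tfrac16),\quad a_3=(1,\tfrac13),$$
$$b_0=(0,\tfrac23),\quad b_1=(0,\tfrac56),\quad b_2=(0,1),\quad b_3=(1,1).$$
Parametrize each segment $L_l=[a_l,b_l]$ by $I$, from $a_l$ to $b_l$, so that it meets the line $y=\frac12$ at time $\frac12$. The segments $L_1,L_2$ cut the square into the triangle $Q_1=a_0a_1b_1$, the parallelogram $Q_2=a_1a_2b_2b_1$ and the triangle $Q_3=a_2b_3b_2$.

For $l=1,2,3$, choose a homeomorphism $\psi_l:I^2\to Q_l$ such that:

* the side $y=0$ goes onto $[a_{l-1},a_l]$, and the side $y=1$ onto $[b_{l-1},b_l]$;
* the sides $h=0$ and $h=1$ go, by the chosen parametrizations, onto $(L_0,L_1)$ for $l=1$, onto $(L_2,L_1)$ for $l=2$, and onto $(L_2,L_3)$ for $l=3$;
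* the sign of $y-\frac12$ is preserved.

These maps exist because the line $y=\frac12$ cuts $Q_l$ into two convex polygons. Define $\psi_l$ on the boundary and the midline of the square, and extend over each half by coning. Put
$$w_1=\Big(h(1-y),\ \tfrac{hy}2\Big),\qquad w_2=\Big(1-y,\ \tfrac{1-h+y}2\Big),$$
$$w_3=\Big(1-y(1-h),\ 1-\tfrac{(1-y)(1-h)}2\Big).$$

Condition (S1) holds by construction. The only overlaps of the $Q_l$ are $L_1$ and $L_2$. Since $w_1(1,y)=w_2(1,y)$ and $w_2(0,y)=w_3(0,y)$, condition (S2) holds. The preimages of the four sides of the square are as follows.

| Side | Under $\psi_1$ | Under $\psi_2$ | Under $\psi_3$ |
|---|---|---|---|
| $h=0$ | $\{h=0\}\cup\{y=1\}$ | $\{y=1\}$ | $\{(0,1)\}$ |
| $h=1$ | $\{(1,0)\}$ | $\{y=0\}$ | $\{y=0\}\cup\{h=1\}$ |
| $y=0$ | $\{y=0\}$ | $\{(1,0)\}$ | $\emptyset$ |
| $y=1$ | $\emptyset$ | $\{(0,1)\}$ | $\{y=1\}$ |

Each entry is a union of faces, and the corresponding $w_l$ maps it into the given side. This is (S3).

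**Step 3: a fixed point.** For each $i$, let these two systems act on the coordinates $(h,y_i)$ of $C$, leaving the others fixed. Let $\Sigma_i$ be their composite, with the shear applied first.

Use the norm $\max(2|h|,|y_1|,\dots,|y_m|)$. For each shear map $w_l$, the partial derivatives of the first component are bounded by $1$, and those of the second by $\frac12$. If two points are at distance at most $d$, then $|\Delta h|+|\Delta y_i|\le\frac32d$. Their images under a $w$-map of $\Sigma_i$ therefore satisfy
$$2|\Delta h|\le\tfrac34d,\qquad|\Delta y_i|\le\tfrac34d,$$
and the other coordinates are unchanged. Hence every $w_j$ in the composite $\Sigma$ of $\Sigma_1,\dots,\Sigma_m$ is $\frac34$-Lipschitz.

For a face-preserving map $c$, use $\Sigma$ to define $c'$ by
$$c'(\psi_j(x))=w_j(c(x)).$$
This is well defined by (S2), because $c(x)\in[x]$. It is continuous on each of the finitely many closed sets $\psi_j(C)$, and it is face-preserving by (S3). The operator $c\mapsto c'$ is a contraction of the complete metric space of face-preserving maps. Let $c$ be its fixed point, so that $c\psi_j=w_jc$.

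**Step 4: functions with small level components.** Now let $(\psi_j,w_j)$ be the $r$-fold composite of $\Sigma$. We still have $c\psi_j=w_jc$, so $c(\psi_j(C))$ has diameter at most $2(\frac34)^r$. By (S1) and (S2), the formula $\eta_r(\psi_j(x))=h(x)$ defines a continuous function on $C$.

Fix $\nu$ and $t\in I$, and put $S=K_\nu\cap\{h=t\}$ and $z=(t,\nu)$. By (S1),
$$K_\nu\cap\eta_r^{-1}(t)=\bigcup_j\psi_j(S).$$
The point $z$ lies in $[x]$ for every $x\in S$. So if $\psi_j(S)$ meets $\psi_l(S)$, then $\psi_j(z)=\psi_l(z)$ by (S2). Any connected subset of the displayed union is therefore covered by sets $\psi_j(S)$ that share a common point. We conclude:

> $(*)$ Every connected subset of a level set of $\eta_r|_{K_\nu}$ has $c$-image of diameter at most $4(\frac34)^r$.

**Step 5: dendrites.** Let $\sigma\subset K_\nu$ be compact and convex, and let $\rho:\sigma\to R$ be the monotone quotient of $\eta_r|_\sigma$. We first check that the Peano continuum $R$ is a dendrite.

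Suppose it contains a simple closed curve $O$. By (F1), $\eta_r$ is not constant on $\rho^{-1}(O)$, so some level set separates two points $a,b\in\rho^{-1}(O)$ in $\sigma$. By (F2), a single fibre $\rho^{-1}(v)$ separates them. But $O$ contains an arc from $\rho(a)$ to $\rho(b)$ that avoids $v$, and its preimage is connected. This is a contradiction.

Now let $q:\sigma\to T$ be the monotone quotient of $c|_\sigma$. Let $\delta_r$ be the supremum of the diameters of the $q$-images of the fibres of $\rho$. By $(*)$ and (F1), $\delta_r\to0$.

Suppose $T$ contains arcs $O_1,O_2$ that meet exactly in their endpoints $q(a)\ne q(b)$. The possibly degenerate arc $[\rho(a),\rho(b)]$ lies in both continua $\rho(q^{-1}O_1)$ and $\rho(q^{-1}O_2)$. Hence $q(\rho^{-1}[\rho(a),\rho(b)])$ is a continuum containing $q(a)$ and $q(b)$, all of whose points are within $\delta_r$ of both $O_1$ and $O_2$. For large $r$, all such points lie in two disjoint open balls about $q(a)$ and $q(b)$. This contradicts connectedness. So $T$ is a dendrite. ∎

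Call a map $g:T\to B$ from a dendrite *pausing* if there is a closed totally disconnected set $Z\subset T$ such that $g$ is constant on the closure of each component of $T\setminus Z$. Composing with any map $B\to B'$ preserves this property.

**Corollary 2.2.** *Let $\mathcal V$ be an open cover of $C$. There are a cubical grid on $C$, a functor $T$ from its poset of closed cells to dendrites, and compatible pausing maps $g_\sigma:T(\sigma)\to C$ such that:*

1. *$T(v)$ is a point for every vertex $v$;*
2. *the image of $g_\sigma$ lies in a member of $\mathcal V$, and in every face of $C$ that contains $\sigma$.*

*Proof.* Take a grid refining the boxes, so fine that each $c(\sigma)$ lies in a member of $\mathcal V$. Let $T(\sigma)$ be the monotone quotient of $c|_\sigma$, and let $g_\sigma$ be the induced map. An inclusion $\tau\subset\sigma$ induces a map $T(\tau)\to T(\sigma)$ over $C$. Everything now holds except pausing.

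Each $T(\sigma)$ has a countable subset meeting every nondegenerate arc: choose a countable dense set, and take a countable dense subset of each arc joining two of its points. Let $N\subset I$ be the set of all coordinates of the images of these subsets under the $g_\sigma$. Choose an open set $U\supset N$ in $I$ of small Lebesgue measure, and put
$$\kappa(t)=\frac{|[0,t]\setminus U|}{|I\setminus U|}.$$
This function fixes $0$ and $1$, is uniformly close to the identity, and is constant near each point of $N$.

Replace each $g_\sigma$ by $(\kappa\times\dots\times\kappa)\circ g_\sigma$. Condition 2 persists if $|U|$ is small enough. The closed set where the new map is not locally constant contains no arc, so it is totally disconnected by (F3). ∎

## 3. Sections over dendrites

This section is needed only for Theorem B. Say that $p:E\to B$ is *Serre over paths* if $\gamma^*E\to I$ is a Serre fibration for every path $\gamma$ in $B$. For a space $X$ over $B$, let $\Gamma(X)$ be the simplicial set whose $n$-simplices are the lifts to $E$ of $X\times\Delta^n\to X\to B$.

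**Proposition 3.1.** *If $p$ is Serre over paths, $g:T\to B$ is pausing and $o\in T$, then $\Gamma(T)\to\Gamma(\{o\})$ is a weak equivalence.*

Call a pair $(T,Z)$ *tame* if $T$ is a dendrite, $Z\subset T$ is closed and totally disconnected, and the components $e_1,e_2,\dots$ of $T\setminus Z$ are open arcs. Then $\bar e_i=[a_i,b_i]$ with $a_i,b_i\in Z$. If there are only finitely many $e_i$, the conditions below concerning $i\to\infty$ are void.

**Lemma 3.2.** *For a tame pair there is a path $\ell:I\to T$ such that:*

1. *$R=\{(t,t'):\ell(t)=\ell(t')\}$ is a Peano continuum;*
2. *$\ell$ has continuous sections $\zeta:Z\to I$ and $\xi_i:\bar e_i\to I$ for which the diameter of $\xi_i(\bar e_i)\cup\{\zeta(a_i),\zeta(b_i)\}$ tends to $0$.*

*Proof.* Assume $T$ is not a point. Collapsing each of the $i+1$ components of $T\setminus(e_1\cup\dots\cup e_i)$ gives a finite tree $T_i$ with edges $\bar e_1,\dots,\bar e_i$. The map $T_i\to T_{i-1}$ collapses $\bar e_i$ to a vertex $v_i$.

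The map $T\to\varprojlim T_i$ is onto by compactness. It is injective because every arc shares a subarc with some $e_i$. So it is a homeomorphism.

We construct subdivided arcs $I_i$ and surjections $\ell_i:I_i\to T_i$ that map edges homeomorphically onto edges. Start with a point $I_0$. To obtain $I_i$, replace *every* vertex $x\in\ell_{i-1}^{-1}(v_i)$ by an arc $A_x$, as follows.

* If $x$ has two adjacent edges, and their images in $T_i$ attach at the same end of $\bar e_i$, then $A_x$ has two edges and runs out and back along $\bar e_i$.
* Otherwise $A_x$ is a single edge, mapped onto $\bar e_i$ so as to match its neighbours.

Collapsing the $A_x$ gives a map $I_i\to I_{i-1}$ over $T_i\to T_{i-1}$. By (F4) we may identify $\varprojlim I_i$ with $I$. Put $\ell=\varprojlim\ell_i$.

Each $R_i=I_i\times_{T_i}I_i$ is a finite graph. The fibre of $R_i\to R_{i-1}$ over $(x,x')$ is a point unless $x$ and $x'$ lie over $v_i$. In that case it is $A_x\times_{\bar e_i}A_{x'}$, which is an arc or a cross. So these maps are surjective with connected fibres, and every $R_i$ is connected by induction. By (F4), $R=\varprojlim R_i$ is a Peano continuum.

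Define sections $\zeta_i$ over the vertices of $T_i$ inductively. Choose an edge of $A_x$ for $x=\zeta_{i-1}(v_i)$. Send the ends of $\bar e_i$ to the ends of this edge, and keep the other values of $\zeta_{i-1}$. These sections are compatible, and their limit is a continuous section $\zeta$ over $Z$.

Later steps do not alter the interior of the chosen edge. It therefore defines an open interval in $I$, whose closure $\ell$ maps homeomorphically onto $\bar e_i$. Let $\xi_i$ be the inverse. The set in statement 2 lies in one fibre of $I\to I_{i-1}$, and the diameters of these fibres tend uniformly to $0$. ∎

**Lemma 3.3.** *Let $(T,Z)$ be tame, let $o\in Z$, and let $E'\to T$ be Serre over paths. Then every point of $E'$ over $o$ lies on a section.*

*Proof.* Take $\ell$ from Lemma 3.2. Lift it to a path $\lambda$ in $E'$ such that $\lambda(\zeta(o))$ is the given point. Consider the points
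$$r_i=(\zeta(a_i),\xi_i(a_i)),\qquad r_i'=(\zeta(b_i),\xi_i(b_i))$$
of $R$. The distance between $r_i$ and $r_i'$ tends to $0$.

There are a path $\phi=(\phi_1,\phi_2):I\to R$ and times $t_i<t_i'$ with
$$\phi(t_i)=r_i,\qquad\phi(t_i')=r_i',\qquad t_i'-t_i\to0.$$
To construct them, start with a path onto $R$. For each $i$, insert a pause of length $2^{-i}$ at a time when it visits $r_i$. By (F5), join $r_i$ to $r_i'$ by paths whose diameters tend to $0$. Replace the $i$th pause by a trip out and back along the $i$th path. These modifications converge uniformly. Finally rescale the domain.

The path $t\mapsto(\phi_2(t),\lambda\phi_1(t))$ in $\ell^*E'$ lifts $\phi_2$. Since $\ell^*E'\to I$ is a Serre fibration, this lift extends over the map $I\times[-1,1]\to I$ that sends $(t,\theta)$ to the point of $I$ nearest to $\phi_2(t)+\theta$. Substituting $\theta=x-\phi_2(t)$ gives a map $\Lambda:I^2\to E'$ such that
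$$\Lambda(t,x)\text{ lies over }\ell(x),\qquad\Lambda(t,\phi_2(t))=\lambda\phi_1(t).\tag{2}$$

Let $\tau_i:\bar e_i\to[t_i,t_i']$ be a homeomorphism with $\tau_i(a_i)=t_i$. Define
$$S=\lambda\zeta\ \text{ on }Z,\qquad S=\Lambda(\tau_i,\xi_i)\ \text{ on }\bar e_i.$$
By (2), the definitions agree at $a_i$ and $b_i$, and $S$ is a set-theoretic section. It is continuous on $Z$ and on each $\bar e_i$.

Since $T$ is metric, it remains to consider sequences $x_n\to x$ with $x_n\in\bar e_{i_n}$ and $i_n\to\infty$, and we may pass to subsequences. The diameters of $\bar e_i=\ell\xi_i(\bar e_i)$ tend to $0$, so $a_{i_n}\to x$ and $x\in Z$. By Lemma 3.2,
$$\xi_{i_n}(x_n)\to\zeta(x),\qquad r_{i_n}\to(\zeta(x),\zeta(x)).$$
Assume $t_{i_n}\to t$. Then $\tau_{i_n}(x_n)\to t$ and $\phi(t)=(\zeta(x),\zeta(x))$. Therefore
$$S(x_n)\to\Lambda(t,\phi_2(t))=\lambda\zeta(x)=S(x).\qquad∎$$

*Proof of Proposition 3.1.* Let $Z$ be as in the definition of pausing, and add $o$ to it. Regard $T$ as a compact $\mathbb R$-tree. The set $T'=\bigcup_{z\in Z}[o,z]$ is a closed subtree. The map $g$ is constant on the shortest arc from any point to $T'$. So $T$ deformation retracts onto $T'$ over $B$, and we may replace $T$ by $T'$.

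Let $x\in T'$ be at distance $2\delta>0$ from $Z$, and let $z_1,\dots,z_N$ be a $\delta$-net in $Z$. Since $[o,z]\subset[o,z_i]\cup[z_i,z]$, the tree $T'$ agrees near $x$ with the finite tree $\bigcup_i[o,z_i]$. Hence $x$ is not an endpoint of $T'$, and the branch points of $T'$ accumulate only on $Z$. Adding the branch points to $Z$ gives a closed set containing no arc. With this enlarged set, $T'$ is tame.

Given a lift $\beta:T'\times\partial\Delta^n\to E$, put
$$E'=\{(x,f)\in T'\times E^{\Delta^n}:\ pf\equiv g(x),\ \ f|_{\partial\Delta^n}=\beta(x,\cdot)\},$$
using the compact-open topology. The map $E'\to T'$ is Serre over paths, by the relative homotopy lifting property for the pairs $(I^r\times\Delta^n,I^r\times\partial\Delta^n)$. By Lemma 3.3, every extension of $\beta$ over $\{o\}\times\Delta^n$ extends further over $T'\times\Delta^n$. So $\Gamma(T')\to\Gamma(\{o\})$ is a trivial Kan fibration. ∎

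## 4. Maps of spaces

**Theorem 4.1.** *Let $p:E\to B$ be a continuous map.*

*(a) Let $\mathcal U$ be an open cover of $B$. Suppose that $p^{-1}(u(d))\to u^*E$ is $k$-connected whenever $D$ is a dendrite, $d\in D$, and $u:D\to B$ has image in a member of $\mathcal U$. Then $p$ is a $k$-quasifibration.*

*(b) If $p$ is Serre over paths, then it is a quasifibration.*

We use homotopy colimits, in the spirit of the lemma behind Quillen's Theorem B [12]. Fix a cubical grid on a cube and a functor $W$ from its poset of cells to spaces. For a subcomplex $L$, let $W\langle L\rangle$ be the homotopy colimit of $W$ over the cells of $L$. It is built by attaching $W(\sigma_0)\times\Delta^r$ along $W(\sigma_0)\times\partial\Delta^r$ for each chain $\sigma_0\subsetneq\dots\subsetneq\sigma_r$ in $L$.

For a single closed cell $\sigma$, moving the simplex coordinate linearly towards the vertex $\sigma$ is a deformation retraction of $W\langle\sigma\rangle$ onto $W(\sigma)$. If $W$ is a diagram of spaces over $B$, this deformation is over $B$.

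**Lemma 4.2.** *Suppose that the subcomplex $L'$ collapses to $L$.*

1. *If $W(v)\to W(\sigma)$ is $k$-connected for every vertex $v$ of every cell $\sigma$, then $W\langle L\rangle\to W\langle L'\rangle$ is $k$-connected.*
2. *If $W$ is a diagram over $B$ and all the maps $\Gamma(W(\sigma))\to\Gamma(W(v))$ are weak equivalences, then $\Gamma(W\langle L'\rangle)\to\Gamma(W\langle L\rangle)$ is a trivial Kan fibration.*

*Proof.* Induct on the largest dimension of a cell removed. It suffices to treat an elementary collapse. So $L'=L\cup\sigma$, and $M=L\cap\sigma$ is the union of all facets of $\sigma$ but one. Then $W\langle L'\rangle$ is the pushout of
$$W\langle L\rangle\leftarrow W\langle M\rangle\to W\langle\sigma\rangle,$$
and the right-hand map is a cofibration. Moreover, $M$ collapses to a vertex $v$ by removing cells of smaller dimension.

In case 1, the maps from $W(v)$ to $W\langle M\rangle$ and to $W\langle\sigma\rangle$ are $k$-connected, by induction and by hypothesis respectively. So $W\langle M\rangle\to W\langle\sigma\rangle$ is $k$-connected, and so is its pushout.

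In case 2, the same reasoning shows that $\Gamma(W\langle\sigma\rangle)\to\Gamma(W\langle M\rangle)$ is a weak equivalence. It is also a Kan fibration. Indeed, on each attached piece $W(\sigma_0)\times\Delta^r$ the map to $B$ depends only on the first factor, and $\Delta^r\times\Delta^n$ retracts onto $(\partial\Delta^r\times\Delta^n)\cup(\Delta^r\times\Lambda^n_i)$. Since $\Gamma$ takes pushouts to pullbacks, the claim follows. ∎

*Proof of Theorem 4.1.* In case (b) put $k=\infty$. Fix $b\in B$ and an integer $0\le j\le k$, and write $F=p^{-1}(b)$. Let $C=I^{j+1}$, let $A=I^j\times\{0\}$, and let $J$ be the union of the other facets of $C$.

A map $(I^j,\partial I^j)\to(\operatorname{hofib}_b(p),F)$ consists of a map $H:(C,J)\to(B,b)$ and a lift $f:A\to E$ of $H|_A$. We must deform it, as a map of pairs, into $F$.

Both hypotheses are stable under pullback. Pulling back along $C/J\to B$, we may therefore assume that $B$ is contractible. Then $\operatorname{hofib}_b(p)\to E$ is a homotopy equivalence that restricts to the identity on $F$. It suffices to deform $f:(A,\partial A)\to(E,F)$ into $F$.

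Apply Corollary 2.2, with the cover $H^{-1}\mathcal U$ in case (a) and the trivial cover in case (b). Regard $T(\sigma)$ as a space over $B$ via $Hg_\sigma$. The maps $g_\sigma$ assemble to a map $g:T\langle C\rangle\to C$.

Each $T\langle\sigma\rangle$ is contractible. By induction over the cells, there is a map $\iota:C\to T\langle C\rangle$ with $\iota(\sigma)\subset T\langle\sigma\rangle$ for all $\sigma$. The composite $g\iota$ is face-preserving, and so is each stage of its linear homotopy to the identity. Hence $f$ is homotopic, as a map of pairs, to $fg\iota|_A$. Note also that the grid on $C$ collapses, layer by layer, both to $A$ and to $J$.

*Case (a).* Put $W(\sigma)=T(\sigma)\times_BE$. By hypothesis and Lemma 4.2(1), the pair $(W\langle C\rangle,W\langle J\rangle)$ is $k$-connected. For $\sigma\subset A$, the maps $x\mapsto(x,fg_\sigma(x))$ are compatible sections $T(\sigma)\to W(\sigma)$. So $fg\iota|_A$ factors as
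$$(A,\partial A)\to(T\langle A\rangle,T\langle\partial A\rangle)\to(W\langle C\rangle,W\langle J\rangle)\to(E,F).$$
Since $j\le k$, it deforms into $F$.

*Case (b).* By Proposition 3.1 and Lemma 4.2(2), the lift $fg$ on $T\langle A\rangle$ extends to a lift $\tilde f:T\langle C\rangle\to E$ of $Hg$. Then $\tilde f\iota:(C,J)\to(E,F)$ extends $fg\iota|_A$. Since $C$ deformation retracts onto $J$, the map $fg\iota|_A$ deforms into $F$. ∎

## 5. Topological groupoids

A Morita map $P$ is the same as a morphism of quotient stacks $\mathfrak X=[\mathcal H]\to\mathfrak Y=[\mathcal G]$. Base change is the 2-fibre product, and $[\mathcal F_u]=\mathfrak X\times_{\mathfrak Y}Z$. Every map from a space to $\mathfrak Y$ lifts locally to $G_0$. The fibre product of two spaces over a topological stack is a space.

Following Noohi [10], a *classifying space* of $\mathfrak X$ is a map $X\to\mathfrak X$ from a space whose base change to every space is a weak equivalence. Two classifying spaces are weakly equivalent through their fibre product over $\mathfrak X$. We use the following result from [10, §§5–6].

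> Milnor's construction gives a classifying space $B\mathcal H\to[\mathcal H]$. Its base change to $H_0$ is the map $E\mathcal H\to H_0$ from the fibrewise infinite join of the source map. Its base change to any paracompact space is *shrinkable*: it has a section, onto which it deforms fibrewise.

A *model* of $P$ is a map of spaces $E\to Y$, where $Y$ is a classifying space of $\mathfrak Y$ and $E$ is a classifying space of $\mathfrak X\times_{\mathfrak Y}Y$. Then $E$ is also a classifying space of $\mathfrak X$. For every $Z\to Y$, the space $E\times_YZ$ is a classifying space of $\mathfrak X\times_{\mathfrak Y}Z$. In particular, the fibres of a model are classifying spaces of the fibres of $P$.

We call $P$ a *$k$-quasifibration* if a model of it is one. This does not depend on the model. Two models both receive maps from the model $E_1\times_{\mathfrak X}E_2\to Y_1\times_{\mathfrak Y}Y_2$. These maps are weak equivalences on total spaces, bases and fibres, and they are surjective on bases. For a quasifibration, (1) is the homotopy sequence of a model.

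*Proof of Theorem A.* Assume (a), and let $E\to Y'$ be a model of a base change of $P$. Choose an open cover of $Y'$ on whose members the map $Y'\to\mathfrak Y$ lifts to $G_0$. Suppose a dendrite $D$ maps into one of these members, and let $u:D\to G_0$ be the resulting lift. The inclusion of the fibre over $d$ into $E\times_{Y'}D$ is the map of classifying spaces induced by $\mathcal F_{u(d)}\to\mathcal F_u$. It is therefore $k$-connected, and Theorem 4.1(a) gives (b).

Conversely, assume (b) and take a model $E\to D$ of $\mathcal F_u\to D$. Since $D$ is contractible, each homotopy fibre maps to $E$ by a homotopy equivalence. This gives (a). ∎

**Remark 5.1.** Weak Serre fibrations, and hence Serre fibrations, satisfy (a) with $k=\infty$. Let $X=B\mathcal F_u$, with fibre $X_d$ over $d$, and let $\alpha:(I^n,\partial I^n)\to(X,X_d)$. A contraction of $D$ fixing $d$ gives a homotopy of the projection of $\alpha$. Lift this homotopy to $[\mathcal F_u]$, after an initial fibrewise homotopy. By shrinkability, maps from cubes to $[\mathcal F_u]$ lift to $X$, uniquely up to fibrewise homotopy. So $\alpha$ deforms into $X_d$. Thus Theorem A contains the exact sequences of Jelenc and Noohi.

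**Lemma 5.2.** *If $\mathcal H$ is microfibrant, then every base change of $B\mathcal H\to[\mathcal H]$ to a space is a Serre fibration.*

*Proof.* Being a Serre fibration is local on the base, so it suffices to treat $E\mathcal H\to H_0$. Its fibres are contractible. By Weiss [15, Lemma 2.2], a Serre microfibration with weakly contractible fibres is a Serre fibration. So we need only lift homotopies for a short time.

Let $K$ be a cube and $H:K\times I\to H_0$ a homotopy. By the definition of Milnor's topology, a lift of $H(\cdot,0)$ to $E\mathcal H$ consists of:

* a point-finite partition of unity $(t_i)_{i\in\mathbb N}$ on $K$;
* continuous maps $g_i:U_i=\{t_i>0\}\to H_1$ whose source is $H(\cdot,0)$.

We first extend $g_i$ to a lift of $H$ on a neighbourhood of $U_i\times\{0\}$ in $U_i\times I$. Choose a locally finite triangulation of $U_i$ such that $g_i$ maps each simplex $\tau$ into an open set $O_\tau$ on which the source map is a microfibration. Proceed by induction on dimension.

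For small $\delta$, the lift already defined on $(\tau\times\{0\})\cup(\partial\tau\times[0,\delta])$ has image in $O_\tau$. The pair formed by $\tau\times[0,\delta]$ and this subspace is homeomorphic to $(\tau\times I,\tau\times\{0\})$. So the lift extends over $\tau\times[0,\delta_\tau]$ for some $0<\delta_\tau\le\delta$. By local finiteness, we obtain a continuous lift $\tilde g_i$ on an open neighbourhood $V_i$ of $U_i\times\{0\}$.

Choose a continuous function $\chi_i:U_i\times I\to I$ that equals $1$ on $U_i\times\{0\}$ and $0$ outside $V_i$. The functions $\chi_it_i$, extended by zero, are continuous on $K\times I$. Their sum is continuous, because $\sum t_i$ converges uniformly by Dini's theorem. The sum equals $1$ at time $0$, so it is positive on some $K\times[0,\delta]$. There the normalized functions and the maps $\tilde g_i$ define the required lift. ∎

*Proof of Theorem B.* Let $E=B\mathcal H\times_{\mathfrak Y}G_0$. For every $u:Z\to G_0$, the space $u^*E$ is a classifying space of $\mathcal F_u$. For a path $\gamma$, consider
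$$\gamma^*E\to[\mathcal F_\gamma]\to I.$$
The first map is a base change of $B\mathcal H\to[\mathcal H]$, so it has the homotopy lifting property for cubes by Lemma 5.2. The second has it by hypothesis. Hence $E\to G_0$ is Serre over paths.

The same is then true of $u^*E\to D$ for every map $u$ from a dendrite $D$ to $G_0$. By Theorem 4.1(b), this is a quasifibration. Its base is contractible, so its fibre inclusions are weak equivalences. Theorem A now applies with $k=\infty$. ∎

## 6. Sharpness

**Example 6.1.** *There is a map of spaces $E\to I^2$ that is Serre over paths but is not a weak Serre fibration.*

Start with $E_0=\emptyset$. Form $E_{r+1}$ by attaching an $n$-cell for each pair consisting of a map $\partial D^n\to E_r$ and an extension $D^n\to I^2$ of its projection that factors through a path. Let $E$ be the colimit. Compact subsets of $E$ meet only finitely many open cells, so $\gamma^*E\to I$ is a trivial Serre fibration for every path $\gamma$.

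A weak Serre fibration over $I^2$ with nonempty total space has a section: lift a homotopy from a constant map to the identity. Suppose $E\to I^2$ had a section. Among the open cells that it meets, take one attached at the latest stage. The preimage of this cell is a nonempty open subset of $I^2$ on which the identity factors through an interval. This is impossible, since a disc does not inject continuously into $I$.

**Example 6.2.** *There is a Morita map $\mathcal H\to I^2$ whose base change along every path is a Morita equivalence, but for which $\pi_1(\mathcal H)\ne0$.*

The fibres and the base of such a map are weakly contractible, so (1) fails. Hence Theorem A is false with arcs in place of dendrites, and Theorem B is false without microfibrancy.

Let $V=\bigsqcup_\gamma I\to I^2$ be the disjoint union of all paths in $I^2$, and put
$$\mathcal H=(V\times_{I^2}V\rightrightarrows V).$$
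For each path $\gamma$, the map $\gamma^*V\to I$ has a section, so $\mathcal F_\gamma\to I$ is a Morita equivalence. A map from a space to $[\mathcal H]$ is the same as a map to $I^2$ that locally factors through paths. The inclusion of $\partial I^2$ is such a map, and it lifts to $B\mathcal H$. If this lift were null-homotopic, the inclusion would extend to a map $f:I^2\to I^2$ that locally factors through paths. We show that there is no such $f$.

Choose pairwise disjoint closed segments $S_1,S_2,\dots$ in the bottom side of the square. A *crossing* of $S_r$ by a path $\alpha$ is an interval $[t,t']$ such that $\alpha$ maps $t$ and $t'$ to the two different endpoints of $S_r$, and maps $(t,t')$ into $S_r$ minus its endpoints. By uniform continuity there are finitely many crossings. Let $n_r(\alpha)$ be their signed number, and put
$$n(\alpha)=(n_r(\alpha))_r\in\prod_r\mathbb Z\Big/\bigoplus_r\mathbb Z.$$
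This class changes sign under reversal. It is additive under concatenation, because the junction point lies in at most one $S_r$.

Let $\gamma$ be a path and $\phi$ a loop in $I$. The crossings of $S_r$ by $\gamma\phi$ are exactly the crossings by $\phi$ of the crossing intervals of $\gamma$. If $S_r$ misses $\gamma\phi(0)$, then $\phi$ crosses each of these intervals equally often in the two directions. Hence $n(\gamma\phi)=0$.

Triangulate $I^2$ so finely that $f$ factors through a path on each triangle. Summing over the triangles shows that $n$ vanishes on the boundary loop of the square. But its value there is $\pm(1,1,\dots)\ne0$, a contradiction.

Finally, the map of spaces $B\mathcal H\to I^2$ is shrinkable over every path, and hence is a weak Serre fibration over every path. So "Serre" cannot be replaced by "weak Serre" in the hypothesis of Theorem B, even for spaces.
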